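\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Qb}{\overline{\Q}}
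\newcommand{\Xb}{\overline{X}}

\title{Brauer groups and isogeny classes of K3 surfaces of Picard rank 19 over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove V\'arilly-Alvarado's uniform boundedness conjecture for K3 surfaces that have Picard rank $19$ over $\Q$, an isotropic transcendental lattice, and a discriminant that is not twice a square. The bound is unconditional, covers all primes at once, and does not depend on the N\'eron--Severi lattice. We also bound the number of such surfaces in an isogeny class. The proof rests on a uniformity theorem for the division fields of quadratic $\Q$-curves. Extending our main theorem to the excluded discriminants is equivalent to Serre's uniformity problem.
\end{abstract}

\maketitle

\section{Introduction}

For a K3 surface $X$ over a number field $K$, the group $\Br(\Xb)^{G_K}$ is finite by a theorem of Skorobogatov and Zarhin \cite{SZ}. One expects it to behave like the torsion subgroup of an elliptic curve. Similar expectations concern the N\'eron--Severi lattice and the isogeny class of $X$, where an isogeny is a Hodge isometry of rational transcendental lattices.

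\begin{conj}\label{conj}
Let $X$ range over the K3 surfaces over number fields $K$ of bounded degree.
\begin{enumerate}
\item \textup{(V\'arilly-Alvarado \cite{VA}, see also \cite{OSZ})} The order of $\Br(\Xb)^{G_K}$ is bounded.
\item \textup{(Shafarevich \cite{Sha})} The discriminant of $\NS(\Xb)$ is bounded.
\item \textup{(Folklore, see \cite{Val})} Each isogeny class contains a bounded number of the surfaces $\Xb$.
\end{enumerate}
\end{conj}

For surfaces with complex multiplication this follows from the work of Orr and Skorobogatov \cite{OS}. The next case is that of Picard rank $19$, where the moduli spaces are curves. There, V\'arilly-Alvarado and Viray \cite{VAV}, Cadoret and Charles \cite{CC}, and Bragg, Brakkee and V\'arilly-Alvarado \cite{BBV} bound the $p$-primary part of the Brauer group, for a fixed prime $p$ and a fixed lattice or family. Bounds for all primes follow from Coleman's conjecture \cite{OSZ}. Valloni \cite{Val} uses Kneser neighbors to bound full level structures on the Brauer group, assuming (2) or (3).

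The aim of this paper is to bound the whole Brauer group, unconditionally, on an infinite collection of these moduli curves over $\Q$.

\begin{defi}
A K3 surface $X/\Q$ is \emph{admissible} if $\Xb$ has Picard rank $19$, the lattice $\T(X)$ is isotropic, and $G_\Q$ acts trivially on the discriminant group $A_X=\NS(\Xb)^\vee/\NS(\Xb)$. We then write
$$|A_X|=2Nm^2$$
with $N$ squarefree, and we call $N$ the \emph{level} of $X$.
\end{defi}

The condition on $A_X$ holds whenever $\Pic(X)$ itself has rank $19$. The condition on $\T(X)$ says that the moduli curve is not compact. It holds for the mirror families with $\T(X)=U\oplus\langle 2n\rangle$, which have level $N>1$ unless $n$ is a square. It also holds for Kummer surfaces of products of two elliptic curves joined by a cyclic isogeny of degree $n$, which have level $N>1$ unless $2n$ is a square.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every admissible K3 surface $X$ of level $N>1$ satisfies the following.
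\begin{enumerate}
\item The groups $\Br(\Xb)^{G_\Q}$ and $\Br(X)/\Br_0(X)$ have order at most $C$.
\item The square part of the discriminant is bounded: $m\leq C$.
\item Up to isomorphism over $\Qb$, at most $C$ admissible surfaces are isogenous to $X$.
\end{enumerate}
\end{thm}

The assumption on the level marks the point where a classical open problem begins. Serre \cite{Ser} asked whether the mod $p$ representation of every non-CM elliptic curve over $\Q$ is surjective, for all $p$ larger than an absolute constant.

\begin{prop}\label{serre}
The order of $\Br(\Xb)^{G_\Q}$ is bounded on admissible surfaces of level $1$ if and only if Serre's question has a positive answer.
\end{prop}

Theorem \ref{main} is only a part of Conjecture \ref{conj}. Our method needs the ground field $\Q$ and the presence of cusps, and it says nothing in smaller Picard rank. It also gives no bound for $N$, which would amount to Elkies' conjecture on the degrees of quadratic $\Q$-curves \cite{Elk1}. The constant $C$ is uniform in $N$ nonetheless.

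We deduce Theorem \ref{main} from a result on elliptic curves. A \emph{quadratic $\Q$-curve of level $N$} is a non-CM elliptic curve $E$ over a quadratic field $K$ that admits an isogeny over $\Qb$ of squarefree degree $N>1$ to its Galois conjugate.

\begin{thm}\label{qcurves}
There is an absolute constant $c$ such that, for every quadratic field $K$, every quadratic $\Q$-curve $E/K$ of any level $N>1$, and every prime $p>c$, the extension $K(E[p])/K$ is not abelian.
\end{thm}

The link between Brauer classes and abelian division fields is due to V\'arilly-Alvarado and Viray \cite{VAV}. For the link between rational N\'eron--Severi classes and the curves $X_0^+(N)$, see \cite{Dol,Elk2}. The closest results to Theorem \ref{qcurves} are those of Ellenberg \cite{Ell} and Le Fourn \cite{LF}. Le Fourn proves that the projective mod $p$ representation is surjective when $K$ is imaginary and $p$ is larger than a bound that grows with the discriminant of $K$. That dependence comes from twisting modular forms by the character of $K$. We cannot allow it, because $K$ varies with the K3 surface.

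Our proof follows the strategy of Mazur \cite{Maz2}, Momose \cite{Mom}, Darmon and Merel \cite{DM}, and Bilu and Parent \cite{BP}: one shows that $j(E)$ is integral, bounds its height, and compares the bound with an isogeny estimate. The main work is in the non-split Cartan case. Since the image lies in the Cartan subgroup itself, we can use the part of the Jacobian on which its normalizer acts by the sign character. There the root numbers are $+1$, so no twist is needed. To obtain a differential that does not vanish at a prescribed cusp modulo a prescribed prime, we show that \emph{every} relevant representation of $\PGL_2(\F_p)$ is generated by a newform of analytic rank zero (Proposition \ref{nonvanishing}).

\subsection{Notation and convention}
We regard $\Qb$ as a subfield of $\C$. The transcendental lattice $\T(X)$ lies in $\mathrm{H}^2(X_\C,\Z(1))$, and Galois acts on $\T(X)\otimes\widehat\Z$. We use the equivariant identifications $A_X\cong\T(X)^\vee/\T(X)$ and $\Br(\Xb)\cong\T(X)_\Q/\T(X)^\vee$. The hyperbolic plane is $U$, the image of $\Br(\Q)$ in $\Br(X)$ is $\Br_0(X)$, and $e(z)=e^{2\pi iz}$. Constants implied by $\ll$ and $O(\cdot)$ are absolute.

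\section{Preliminaries on K3 surfaces of Picard rank 19 and $\Q$-curves}\label{sec2}
In this section we attach an elliptic curve to an admissible surface, and we read the Brauer group from its Galois representation.

\subsection{Maximal lattices}
\begin{lemma}\label{maximal}
Let $X$ be admissible, with $|A_X|=2Nm^2$. There are an admissible surface $X'$ with $\T(X')\cong U\oplus\langle2N\rangle$ and a Galois-equivariant isogeny that identifies $\T(X)$ with a sublattice of index $m$ of $\T(X')$. If $b=|\Br(\overline{X'})^{G_\Q}|$, then
$$m\leq b\qquad\text{and}\qquad|\Br(\Xb)^{G_\Q}|\leq b^6.$$
\end{lemma}

\begin{proof}
Put $T=\T(X)$ and $V=T_\Q$. Since $V$ is isotropic of signature $(2,1)$, it is isometric to $(U\oplus\langle2N\rangle)_\Q$. Let $T'\supset T$ be a maximal even lattice in $V$. The lattice $U\oplus\langle2N\rangle$ is maximal because $N$ is squarefree, and it is unique in its genus \cite[Theorem 1.13.2]{Nik}. Maximal even lattices form a single genus, so $T'\cong U\oplus\langle2N\rangle$ and $[T':T]=m$.

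As $G_\Q$ acts trivially on $T^\vee/T$, it stabilizes $T'\otimes\widehat\Z$ and acts trivially on $T'^\vee/T'$. By \cite[Theorem 1.1]{Val}, these two conditions imply that the K3 surface with transcendental lattice $T'$, its N\'eron--Severi group and its isogeny to $X$ can be defined over $\Q$. This gives $X'$.

The kernel $T^\vee/T'^\vee$ of the surjection $V/T'^\vee\to V/T^\vee$ has order $m$ and trivial Galois action. Hence $m$ divides $b$. If $\alpha\in V/T^\vee$ is invariant and $\alpha'$ lifts it, then $b\alpha'$ is invariant, so that $b^2\alpha=0$. The last inequality follows because $T$ has rank $3$.
\end{proof}

\subsection{The associated elliptic curve}
For the rest of the section $X$ is admissible with $T=\T(X)\cong U\oplus\langle2N\rangle$. The determinant of the action of $G_\Q$ on $T\otimes\Z_\ell$ is a character $\chi\colon G_\Q\to\{\pm1\}$. It does not depend on $\ell$, because the characteristic polynomials of Frobenius do not. Let $K$ be the fixed field of its kernel.

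By \cite{Mor} and \cite[\S7]{Dol}, the surface $X_\C$ has a Shioda--Inose structure with partner $E\times E'$, where $E$ has no CM and there is a cyclic isogeny $\varphi\colon E\to E'$ of degree $N$. These data are defined over $\Qb$, because $X$ is. Through $\varphi$, write the first homology groups of $E$ and $E'$ as
$$\Lambda=\Z e_1\oplus\Z e_2\ \subset\ \Lambda'=\Z\tfrac{e_1}{N}\oplus\Z e_2 .$$
Then $T\cong\T(E\times E')$ is the orthogonal complement of $\varphi$ in $\Hom(\Lambda,\Lambda')$, with the form $(u,u)=-2N\det u$. Explicitly,
\begin{equation}\label{lattices}
T=\left\{\begin{pmatrix}a&b/N\\ c&-a\end{pmatrix}\right\},\qquad
NT^\vee=\left\{\begin{pmatrix}a/2&b\\ Nc&-a/2\end{pmatrix}\right\},\qquad a,b,c\in\Z.
\end{equation}
We have $\mathrm{SO}(T_\Q)=\PGL_2$, acting by conjugation. So $G_\Q$ acts on $T\otimes\widehat\Z$ as $\chi\cdot\Ad\rho$, for a homomorphism
$$\rho\colon G_\Q\to\PGL_2(\A_f).$$
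The identification \eqref{lattices} comes from an algebraic correspondence over $\Qb$. Therefore $\rho$ agrees, on an open subgroup, with the projective representation on the adelic Tate module $\widehat V(E)$.

\begin{prop}\label{dictionary}
The curve $E$ has a model over $K$, and $\rho|_{G_K}$ is its projective representation. Moreover:
\begin{enumerate}
\item If $N=1$, the same holds with $\Q$ in place of $K$.
\item If $N>1$ and $K\neq\Q$, then $E$ is a quadratic $\Q$-curve of level $N$. For each prime $q\mid N$, every $\sigma\notin G_K$ inverts the edge joining $\Lambda$ and $\Lambda'$ in the tree of $\PGL_2(\Q_q)$.
\end{enumerate}
\end{prop}

\begin{proof}
An element $\sigma\in G_\Q$ gives an isomorphism $\sigma_E\colon\widehat V(E)\to\widehat V(E^\sigma)$. The map $\sigma_E\rho(\sigma)^{-1}$ is projectively equivariant for an open subgroup of $G_\Q$. Comparing determinants, we see that the $\ell$-adic representations of $E$ and $E^\sigma$ are isomorphic on a smaller open subgroup. By Faltings \cite{Fal}, there is an isogeny $\mu_\sigma\colon E^\sigma\to E$. By Serre's open image theorem, $\mu_\sigma\sigma_E\rho(\sigma)^{-1}$ centralizes an open subgroup of each $\PGL_2(\Q_\ell)$. Hence
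\begin{equation}\label{rho}
\rho(\sigma)=\mu_\sigma\circ\sigma_E .
\end{equation}
In particular, $E^\sigma$ is the curve that corresponds to the homothety class of $\rho(\sigma)\Lambda$.

Let $R=\End(\Lambda)\cap\End(\Lambda')$. By \eqref{lattices}, it consists of the matrices with integral trace and determinant whose traceless part lies in $NT^\vee$. So $\rho(\sigma)$ normalizes $R_q$ for every prime $q$. Modulo scalars, the normalizer is $R_q^\times$ if $q\nmid N$. If $q\mid N$, it is the union of $R_q^\times$ and $R_q^\times\left(\begin{smallmatrix}0&1\\N&0\end{smallmatrix}\right)$, and the second coset exchanges the classes of $\Lambda_q$ and $\Lambda'_q$.

The group $T^\vee/T\cong\Z/2N\Z$ is generated by $\mathrm{diag}(1,-1)/2N$. Conjugating this matrix shows that $R_q^\times$ acts trivially on the $q$-part of the group, while the second coset acts by $-1$. For $q\mid N$, this $q$-part has order at least $3$. Since $\chi\cdot\Ad\rho$ acts trivially on it, $\rho(\sigma)$ lies in the second coset exactly when $\chi(\sigma)=-1$.

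Thus $E^\sigma\cong E$ if $\chi(\sigma)=1$, and $E^\sigma\cong E'$ otherwise. For $N=1$ we have $E'=E$. All the assertions follow, on taking $\mu_\sigma=1$ in \eqref{rho} when $\sigma$ fixes the field of definition of the model.
\end{proof}

\subsection{Brauer classes}
We use the following consequence of a theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CT}. For every prime $p$ there is an integer $k(p)$ such that, for every non-CM elliptic curve over a field of degree at most $2$, the $p$-adic Galois image together with $-1$ generates a group containing $1+p^{k(p)}M_2(\Z_p)$.

\begin{lemma}\label{brauer}
Let $p$ be a prime.
\begin{enumerate}
\item The $p$-primary part of $\Br(\Xb)^{G_\Q}$ is killed by $4p^{k(p)+1}$.
\item If this part is non-zero and $p$ is odd, then $K(E[p])/K$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=NT^\vee\otimes\Z_p$ and $k=k(p)$. The $p$-primary part of $\Br(\Xb)$ is $\mathfrak{sl}_2(\Q_p)/L$, and $p\,\mathfrak{sl}_2(\Z_p)\subset L\subset\frac12M_2(\Z_p)$.

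(1) Let $u$ represent an invariant class. Conjugating by $1+p^kZ$, we find that $2p^k[Z,u]\in M_2(\Z_p)$ for all $Z\in M_2(\Z_p)$. Hence $4p^ku\in\mathfrak{sl}_2(\Z_p)$, and $4p^{k+1}u\in L$.

(2) Let $u\in L\smallsetminus pL$ be invariant modulo $pL$. Its image in $\End(E[p])$ is traceless and commutes with $G_K$. If this image is non-zero, it is not a scalar, so its centralizer is abelian and we are done.

Otherwise $p\mid N$, and $u$ is a unit multiple of $\left(\begin{smallmatrix}0&0\\N&0\end{smallmatrix}\right)$ modulo $pL$. The group $G_K$ acts by matrices $\left(\begin{smallmatrix}\alpha&\beta\\N\gamma&\delta\end{smallmatrix}\right)$, and such a matrix multiplies $u$ by $\delta/\alpha$ modulo $pL$. So the mod $p$ image consists of triangular matrices with equal diagonal entries, and it is again abelian.
\end{proof}

\section{Differentials of rank zero on $X(p)$}\label{sec3}
In this section we construct the differentials needed for the non-split Cartan case. Throughout, $p\geq5$ is a prime.

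\subsection{Basics}
Let $Y$ be the compactified moduli curve of elliptic curves with a basis of the $p$-torsion. It is smooth and projective over $\Z[1/p]$. The group $\GL_2(\F_p)$ acts on it, transitively on the geometric cusps, and it permutes the geometric components through the determinant. We identify one complex component with $\Gamma(p)\backslash\mathfrak H^*$, with the usual action of $\SL_2(\F_p)$. At its cusp $\infty$, the Tate curve with period $t^p$ gives an integral local parameter $t=e(z/p)$.

Let $J=\Pic^0_{Y/\Q}$. Its geometric points are the classes of divisors of degree zero on each component. Let
$$\Omega\subset\mathrm{H}^0(Y_\Q,\Omega^1)=\mathrm{Lie}(J)^\vee$$
be the annihilator of the Lie algebra of the Zariski closure of $J(\Q)$. It is stable under $\GL_2(\F_p)$.

Put $G=\PGL_2(\F_p)$, and recall that its irreducible representations are self-dual. We denote by $B$ the upper triangular subgroup, by $B_u$ its unipotent radical, by $S$ the diagonal subgroup, and by $H$ a non-split Cartan subgroup, both in $\GL_2(\F_p)$ and in $G$. Let $S^+$ and $H^+$ be the normalizers of $S$ and $H$, and let $\sgn$ be the non-trivial character of $S^+/S$ or $H^+/H$. We call an irreducible representation of $G$ \emph{relevant} if it occurs in $\Ind_{H^+}^G\sgn$.

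\begin{lemma}\label{reps}
Let $\tau$ be relevant. Then $\tau^B=0$, and $\tau^S$ is a line on which $S^+$ acts by $\sgn$. This line is spanned by a vector $v=\sum_{n\in\F_p^\times}v_n$, where $v_n$ is a unit vector spanning the $e(n/p)$-eigenspace of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
Let $\mathrm{St}$ be the Steinberg representation. By \cite{dSE},
$$\Ind_H^G1\oplus\mathrm{St}^{\oplus2}\cong\Ind_S^G1,\qquad \Ind_{H^+}^G1\oplus\mathrm{St}\cong\Ind_{S^+}^G1 .$$
Subtracting, we see that $\tau$ occurs in $\Ind_{S^+}^G\sgn$. Since $H$ is transitive on $\mathbf P^1(\F_p)$, we have $\mathrm{St}^H=0$. So $\tau$ is neither trivial nor $\mathrm{St}$, which means that $\tau^B=0$.

It follows that an $S$-invariant vector has no $B_u$-invariant component. The eigenspaces of the non-trivial characters of $B_u$ have dimension at most one, by uniqueness of Whittaker models, and $S$ permutes them transitively. This proves the remaining assertions.
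\end{proof}

The quotient $Y/S$ is $X_0(p^2)$, and $S^+/S$ acts on it by the Atkin--Lehner involution. A form $f=\sum a_n(f)e(nz)$ in $S_2(\Gamma_0(p^2))$ pulls back to a differential $\omega_f$ on $Y$, with expansion $\sum a_n(f)t^{n-1}dt$ at $\infty$.

For relevant $\tau$, consider the space of those $f$ for which $\omega_f$ is $\tau$-isotypic. It is stable under the Hecke operators prime to $p$, and it is orthogonal to the oldforms because $\tau^B=0$. So it has a basis $\mathcal B_\tau$ of normalized newforms. By Lemma \ref{reps} these have Atkin--Lehner eigenvalue $-1$, hence root number $+1$. They satisfy $a_n(f)=0$ for $p\mid n$, and therefore
\begin{equation}\label{Lvalue}
L(f,1)=2\sum_{p\nmid n}\frac{a_n(f)}{n}e^{-2\pi n/p}\qquad(f\in\mathcal B_\tau).
\end{equation}

\subsection{Non-vanishing of central values}
The next proof is a first moment computation in the manner of Duke \cite{Duk}, carried out for one representation at a time.

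\begin{prop}\label{nonvanishing}
If $p$ is larger than an absolute constant, then for every relevant $\tau$ there is an $f\in\mathcal B_\tau$ with $L(f,1)\neq0$.
\end{prop}

\begin{proof}
Consider the cusp forms $F\colon\mathfrak H\to\tau$ that satisfy $F(\gamma z)=(cz+d)^2\tau(\gamma)F(z)$ for all $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. They are the restrictions to one component of the equivariant $\tau$-valued differentials on $Y_\C$. Since $\tau^S=\C v$, Schur's lemma shows that pairing with $v$ identifies their space with the span of $\mathcal B_\tau$, and respects Petersson products up to a scalar. So the space has an orthogonal basis $(F_f)_{f\in\mathcal B_\tau}$ with $\langle F_f(z),v\rangle=f(z/p)$. For $p\nmid n$, the coefficient of $e(nz/p)$ in $F_f$ is a multiple of $v_n$, and so it equals $a_n(f)v_n$.

Expand in this basis the weight $2$ Poincar\'e series attached to $e(z/p)v_1$. Its components are combinations of Poincar\'e series for $\Gamma(p)$, for which see \cite[Chapter 5]{Ran}. We obtain Petersson's formula: there are weights $w_f>0$ such that, for $p\nmid n$,
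\begin{equation}\label{petersson}
\sum_{f\in\mathcal B_\tau}w_fa_n(f)=\delta_{n,1}-2\pi\sqrt n\sum_{c\geq1}\frac{\mathcal K(n;c)}{c}J_1\Big(\frac{4\pi\sqrt n}{pc}\Big),
\end{equation}
where
$$\mathcal K(n;c)=\sum_{d\in(\Z/c\Z)^\times}\langle\tau(\gamma)^{-1}v_1,v_n\rangle\,e\Big(\frac{a+nd}{pc}\Big).$$
Here $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is any matrix of $\SL_2(\Z)$ with bottom row $(c,d)$. We need two estimates for these sums. The first is
\begin{equation}\label{weil}
\mathcal K(n;c)\ll(pc)^{2/3}.
\end{equation}
To see this, note that $p^2\mathcal K(n;c)$ is the sum of the same terms over the pairs $(a,d)$ modulo $pc$ with $ad\equiv1\bmod c$. Group the terms by the class of $\gamma$ modulo $p$. There are at most $p^2$ classes, and on each of them the matrix coefficient is a constant of modulus at most $1$. If $p\nmid c$, the remaining exponential sum is a root of unity times the Kloosterman sum $\mathrm{Kl}(\bar p,n\bar p;c)$, where $p\bar p\equiv1\bmod c$. If $p\mid c$, we detect the class of $d$ modulo $p$ with additive characters. The remaining sum is then bounded by the average over $k\bmod p$ of $|\mathrm{Kl}(1+bc,n+kc;pc)|$. In both cases the first argument is prime to the modulus, and Weil's bound gives \eqref{weil}.

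For the second estimate, recall that the $v_n$ are orthonormal. The inequalities of Bessel and Cauchy--Schwarz give, for any interval $I$ of $p$ consecutive integers,
\begin{equation}\label{bessel}
\sum_{n\in I,\ p\nmid n}|\mathcal K(n;c)|\leq c\sqrt p .
\end{equation}

Now combine \eqref{Lvalue} and \eqref{petersson}, and use $|J_1(x)|\leq x/2$. This gives
$$\sum_{f\in\mathcal B_\tau}w_fL(f,1)-2e^{-2\pi/p}\ll\frac1p\sum_{p\nmid n}e^{-2\pi n/p}\sum_{c\geq1}\frac{|\mathcal K(n;c)|}{c^2}.$$
By \eqref{bessel}, the terms with $c\leq p^4$ contribute $O(p^{-1/2}\log p)$. By \eqref{weil}, the others contribute $O(p^{-2/3})$. So $\sum w_fL(f,1)$ tends to $2$ as $p\to\infty$, uniformly in $\tau$.
\end{proof}

If $L(f,1)\ne0$, the quotient of $J_0(p^2)$ attached to $f$ has finitely many rational points, by Kolyvagin and Logachev \cite{KL} (see also \cite[Corollary 14.3]{Kat}). In that case $\omega_f\in\Omega\otimes\Qb$.

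\subsection{Differentials that do not vanish at a cusp}
Let $\ell>p+1$ be a prime, and fix an embedding $\Qb\subset\Qb_\ell$. Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_\ell$ that contains the $|G|$-th roots of unity and the coefficients of all newforms of level $p^2$. Let $\kappa$ be its residue field, and put
$$M=(\Omega\otimes\Qb_\ell)\cap\mathrm{H}^0(Y_{\mathcal O},\Omega^1).$$

\begin{prop}\label{immersion}
Let $p$ be as in Proposition \ref{nonvanishing} and let $g_0\in\GL_2(\F_p)$. There is an $\omega\in M$ such that $h^*\omega=\sgn(h)\omega$ for all $h\in H^+$, and such that $(g_0^*\omega/dt)(\infty)\in\mathcal O^\times$.
\end{prop}

\begin{proof}
Let $M_0\subset M$ be the submodule fixed by the scalar matrices. For $\omega\in M_0$, let $\Phi_\omega(g)\in\kappa$ be the reduction of $(g^*\omega/dt)(\infty)$. The group $B_u$ fixes $\infty$ and acts on $t$ through a non-trivial character $\psi$. So $\omega\mapsto\Phi_\omega$ is an equivariant map to the Gelfand--Graev representation
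$$\mathcal G=\{\Phi\colon G\to\kappa\ :\ \Phi(gu)=\psi(u)\Phi(g)\text{ for all }u\in B_u\}.$$
Since $\ell\nmid|G|$, the representation theory of $G$ over $\kappa$ is the same as in characteristic zero. In particular the isotypic projectors are $\ell$-integral, and $\mathcal G$ is multiplicity free.

Let $\tau$ be relevant, and take $f\in\mathcal B_\tau$ with $L(f,1)\neq0$. By the $q$-expansion principle on $X_0(p^2)$, we have $\omega_f\in M_0$. The function $\Phi_{\omega_f}$ is $\tau$-isotypic, and $\Phi_{\omega_f}(1)=a_1(f)=1$. So the image of $M_0$ contains the whole $\tau$-component of $\mathcal G$. As this holds for every relevant $\tau$, the image contains every $\Phi\in\mathcal G$ such that $\Phi(hg)=\sgn(h)\Phi(g)$ for all $h\in H^+$.

The groups $H^+$ and $B_u$ have coprime orders. Hence the formula $\Phi(hg_0u)=\sgn(h)\psi(u)$, extended by zero, defines such a function, and $\Phi(g_0)=1$. Lift it to $M_0$ and apply the $\ell$-integral projector onto the $\sgn$-eigenspace of $H^+$.
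\end{proof}

\section{Division fields of quadratic $\Q$-curves}\label{sec4}
In this section we prove Theorem \ref{qcurves}. Let $E/K$ be a quadratic $\Q$-curve of level $N>1$, and let $\sigma\in G_\Q\smallsetminus G_K$. Let $\varphi\colon E\to E^\sigma$ be the isogeny of degree $N$, and let $\Gamma$ be its kernel. Since $\Hom(E,E^\sigma)=\Z\varphi$, the group $G_K$ fixes $\varphi$ up to sign, and $\varphi^\sigma$ is the dual of $\varphi$ up to sign. So $\Gamma$ is $K$-rational, $\Gamma^\sigma=\varphi(E[N])$, and $\varphi$ takes $K$-rational subgroups to $K$-rational subgroups.

\subsection{Primes of multiplicative reduction}\label{tate}
Let $\ell$ be a prime and let $v$ be the valuation of $\Qb_\ell$ with $v(\ell)=1$. For a differential $\omega$ on a smooth projective curve, and a divisor $D$ of degree zero on each component, we put $\int_D\omega=\langle\log[D],\omega\rangle$. Here $\log$ is the $\ell$-adic logarithm of the Jacobian. The integral vanishes if $[D]$ is torsion. By the Manin--Drinfeld theorem, it therefore vanishes on cuspidal divisors of modular curves. On the residue disc of a smooth point of an integral model, it is computed by termwise integration, because the disc maps to the formal group of the N\'eron model.

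Let $b_1,b_2,\dots$ be integral elements of $\Qb_\ell$. Since $v(n)\leq(n-1)/(\ell-1)$, we have
\begin{equation}\label{series}
v\Big(\sum_{n\geq1}\frac{b_n}{n}t^n\Big)\geq v(t)\quad\text{whenever } v(t)>\frac1{\ell-1},
\end{equation}
with equality if $b_1$ is a unit.

Suppose that $j(E)$ is not an algebraic integer. Choose an embedding $\Qb\subset\Qb_\ell$ such that $n(E):=-v(j(E))$ is positive. Over $\Qb_\ell$, the curve $E$ is then a Tate curve. Taking the quotient by a subgroup of prime order $q$ multiplies $n(E)$ by $q$ if the subgroup is $\mu_q$, and divides it by $q$ otherwise. Hence
\begin{equation}\label{ratio}
\frac{n(E^\sigma)}{n(E)}=\prod_{q\mid N}q^{\pm1}\neq1 .
\end{equation}
It follows that $\ell$ splits in $K$. Thus $K\subset\Q_\ell$, and $n(E_1)$ is a positive integer for every curve $E_1/K$ isogenous to $E$.

\subsection{Heights}
For a lattice $L\subset\C$, let $y(L)$ be its covolume divided by the square of the length of a shortest vector. This is the imaginary part of the corresponding point of the standard fundamental domain.

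\begin{lemma}\label{short}
Let $L$ be a lattice with shortest vector $1$, and let $L'\supset L$ have index $r$. Put $y=y(L)$ and $y'=y(L')$. Then $y/r\leq y'\leq ry$. If a shortest vector of $L'$ is real, then it is $\pm1/a$ with $a\mid r$, and $y'=a^2y/r$. If it is not real, then $y'\leq r/y$.
\end{lemma}

\begin{proof}
The covolume of $L'$ is $y/r$, and $L\subset L'\subset r^{-1}L$. In particular, the non-real vectors of $L'$ have length at least $y/r$. The assertions follow.
\end{proof}

Let $y_1\geq y_2$ be the values of $y$ on the period lattices of $E$ at the two embeddings of $K$ into $\C$, and put $s(E)=y_1+y_2$. Let $h(E)$ be the stable Faltings height. If $j(E)$ is integral, only the archimedean places contribute to $h(E)$. The estimate $\log|\Delta(z)|=-2\pi\,\mathrm{Im}(z)+O(1)$ on the fundamental domain then gives
\begin{equation}\label{height}
h(E)=\frac{\pi}{12}s(E)+O(\log 2s(E)).
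\end{equation}
An isogeny of degree $r$ changes $h$ by at most $\frac12\log r$ \cite{Fal}. We also need two transcendence estimates, valid for any non-CM elliptic curve $E_1$ over a quadratic field $K$.
\begin{enumerate}
\item[(GR)] If $E_1$ has a cyclic $K$-rational subgroup of order $r$, then $r\ll\max(1,h(E_1))^2$. This is due to Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR}.
\item[(LF)] Suppose that $E_1$ has a $K$-rational subgroup of squarefree order $r$, and that its mod $p$ image lies in the normalizer of a Cartan subgroup, for a prime $p\nmid r$. Then $rp^2\ll\max(1,h(E_1))^2$. This is due to Le Fourn \cite[Theorem 5.2]{LF}.
\end{enumerate}

\subsection{Non-split Cartan subgroups}
\begin{prop}\label{nonsplit}
If $p$ is larger than an absolute constant, the image of $G_K$ in $\GL(E[p])$ is not contained in a non-split Cartan subgroup.
\end{prop}

\begin{proof}
Suppose that the image lies in $H$, for a basis of $E[p]$ that defines a point $x\in Y(\Qb)$. The divisor $Z=\sum_{h\in H}hx$ is then $K$-rational. Its conjugate is $Z^\sigma=\sum_{h\in H}hx'$, where $x'=x^\sigma$ lies over $j(E^\sigma)$. Choose $w\in H^+\smallsetminus H$ and put
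$$D=(1-w)(Z+Z^\sigma).$$
The determinant is surjective on $H$, so $D$ has degree zero on each component of $Y$. Thus $[D]\in J(\Q)$.

We first show that $j(E)$ is integral. Otherwise, choose $\ell$ as in \S\ref{tate}. By \eqref{ratio}, we may exchange $E$ and $E^\sigma$ so that $n(E)<n(E^\sigma)$. The group $G_{\Q_\ell}$ stabilizes the line $\mu_p\subset E[p]$, and the ratio of its two characters is the cyclotomic character. An element of $H$ with an eigenvector is a scalar. Hence $\ell\equiv1\bmod p$, and so $\ell\geq2p+1$.

By Tate uniformization, there is a $g\in\GL_2(\F_p)$ such that $g^{-1}x$ lies in the residue disc of $\infty$, with parameter $t$ of valuation $n(E)/p$. Define $g'$ and $t'$ in the same way for $x'$. Then
$$v(t')>v(t)\geq\frac1p>\frac1{\ell-1}.$$
Take $\omega$ as in Proposition \ref{immersion}, with $g_0=g$. Write $g^*\omega=\sum b_nt^{n-1}dt$ and $g'^*\omega=\sum b'_nt^{n-1}dt$ for the expansions at $\infty$. All the coefficients are integral, and $b_1$ is a unit.

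Since $\omega\in\Omega\otimes\Qb_\ell$ and $[D]\in J(\Q)$, we have $\int_D\omega=0$. Subtract from $D$ the cuspidal divisor obtained by replacing $x$ and $x'$ with $g\infty$ and $g'\infty$. As $H^+$ acts on $\omega$ by $\sgn$, we find
$$0=2|H|\Big(\sum_{n\geq1}\frac{b_n}{n}t^n+\sum_{n\geq1}\frac{b'_n}{n}t'^n\Big).$$
By \eqref{series}, the first series has valuation $v(t)$ and the second has larger valuation. This is a contradiction, so $j(E)$ is integral.

Next we bound the height. A complex conjugation has eigenvalues $1$ and $-1$, so it cannot lie in $H$. Thus $K$ is imaginary, and $y_1=y_2$. Apply Lemma \ref{short} to the inclusion of period lattices given by $\varphi$. The equality $y_1=a^2y_1/N$ is impossible, because $N$ is not a square. Therefore $y_1\leq N/y_1$, and \eqref{height} gives $h(E)\ll\sqrt N$.

Finally, $p\nmid N$. Otherwise $G_K$ would stabilize $\Gamma[p]$, and so would act on $E[p]$ by scalars. For large $p$ this is excluded by Lemma \ref{equal} below. Now (LF) gives $Np^2\ll N$, so $p$ is bounded.
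\end{proof}

The following lemma uses an argument of Mazur \cite{Maz2}.

\begin{lemma}\label{equal}
If $p>163$, then some element of $G_K$ has two distinct eigenvalues on $E[p]\otimes\overline{\F}_p$.
\end{lemma}

\begin{proof}
Suppose not. Then $G_K$ contains no complex conjugation, and the mod $p$ cyclotomic character takes only square values on $G_K$. So $p\equiv3\bmod4$ and $K=\Q(\sqrt{-p})$.

Let $q<p/4$ be a prime that splits in $K$, and consider a Frobenius element at a prime above $q$. If $E$ has potentially multiplicative reduction there, the ratio of the eigenvalues is $q\not\equiv1\bmod p$. If the reduction is potentially good, the characteristic polynomial is $x^2-ax+q$, with $a\in\Z$ and $0<4q-a^2<p$. In both cases the eigenvalues are distinct, contrary to our assumption.

So every prime $q<p/4$ is inert in $K$. By Minkowski's bound $K$ has class number one, and hence $p\leq163$.
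\end{proof}

\subsection{Rational subgroups}
\begin{prop}\label{split}
There is an absolute constant $c_1$ such that $E$ does not have two distinct $K$-rational subgroups $P,P'$ of prime orders $p,p'>c_1$ in either of the following cases:
\begin{enumerate}
\item[(a)] $p=p'$;
\item[(b)] $p<p'$, and $pp'$ is prime to $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $P$ and $P'$ exist, with $p\geq17$. In case (a), if $p\mid N$, we may assume that $P=\Gamma[p]$. The composition
\begin{equation}\label{chain}
E/P'\to E\xrightarrow{\varphi}E^\sigma\to(E/P')^\sigma
\end{equation}
is then cyclic of degree $Np^2$. If $N=p$, it gives a non-cuspidal, non-CM rational point of $X_0^+(p^3)$. There is no such point by \cite{BPR}, so we may assume that $N\neq p$.

The proof of (a) does not use (b). In case (b) we may therefore assume that $P$ and $P'$ are the only $K$-rational subgroups of their orders. Then $\varphi(P)=P^\sigma$ and $\varphi(P')=P'^\sigma$, and $E/P'$ is again a quadratic $\Q$-curve of level $N$.

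\smallskip
\emph{Step 1: $j(E)$ is integral.} Otherwise, choose $\ell$ as in \S\ref{tate}. By Mazur \cite{Maz1}, there is a normalized newform $f$ of level $p$ whose quotient of $J_0(p)$ has finitely many rational points. Put $F(t)=\sum a_n(f)t^n/n$.

Let $x=(E,P)\in X_0(p)(K)$. Either $x$ or its Atkin--Lehner image is a Tate curve with the subgroup $\mu_p$, and its period $t$ satisfies
$$v(t)=\min\big(n(E),n(E/P)\big).$$
The cusp $\infty$ lies in the smooth locus of $X_0(p)$ over $\Z_\ell$, even for $\ell=p$. So the integral of $f$ from the nearest cusp to $x$ is $\pm F(t)$. Define $t'$ in the same way for $x^\sigma$. The divisor $x+x^\sigma-2\infty$ is rational, and therefore $F(t)=\pm F(t')$. Both $v(t)$ and $v(t')$ are positive integers. By \eqref{series}, we reach a contradiction once we arrange that
\begin{equation}\label{goal}
v(t)\neq v(t'),\qquad\text{and}\qquad v(t),v(t')\geq2\ \text{ if }\ell=2.
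\end{equation}
In case (a), at most one of $P$ and $P'$ is $\mu_p$, so $p$ divides $n(E)$. Likewise $p$ divides $n(E^\sigma)$. We distinguish three situations.
\begin{itemize}
\item \emph{Case \textup{(a)}, $p\nmid N$.} The ratio $v(t')/v(t)$ is \eqref{ratio} times a power of $p$, so it is not $1$. Let $\ell=2$. After exchanging $E$ and $E^\sigma$, we may assume that $n(E^\sigma)>n(E)$. The group $G_{\Q_2}$ does not act on $E[p]$ by scalars, so it stabilizes at most two lines, and one of them is $\mu_p$. We may thus take $P=\mu_p$. Then $v(t)=n(E)\geq p$ and $v(t')\geq n(E^\sigma)/p\geq2$.
\item \emph{Case \textup{(a)}, $p\mid N$.} Here $P=\Gamma[p]$. The curves $E^\sigma/P^\sigma$ and $E^\sigma$ are the quotients of $E$ and $E/P$ by $\Gamma[N/p]$ and by its image. So $v(t')/v(t)=\prod_{q\mid N/p}q^{\pm1}$, which is not $1$ because $N\neq p$. These isogenies have degree prime to $p$. Hence $p$ divides $n(E/P)$ and $n(E^\sigma/P^\sigma)$ as well, and so it divides $v(t)$ and $v(t')$.
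\item \emph{Case \textup{(b)}.} After replacing $E$ by $E/P'$ if necessary, $p'$ divides $n(E)$. The ratio $v(t')/v(t)$ is again \eqref{ratio} times a power of $p$. So $v(t)$ and $v(t')$ are distinct multiples of $p'$.
\end{itemize}
This establishes \eqref{goal} in all cases.

\smallskip
\emph{Step 2: $y_1\ll\sqrt{Np}$.} Suppose that $y_1\geq c_2\sqrt{Np}$, where $c_2$ is a large absolute constant. Fix a shortest vector in each of the two period lattices $L_1,L_2$ of $E$. Call $P$ \emph{canonical} at the $i$-th embedding if it is generated by $1/p$ times the chosen vector of $L_i$. Let $y_i'$ be the value of $y$ for $E/P$ at the $i$-th embedding. By Lemma \ref{short},
$$y_i'=py_i\ \text{ if $P$ is canonical there},\qquad y_i'\leq\max(y_i/p,\,p/y_i)\ \text{ otherwise}.$$
By Step 1, formula \eqref{height} applies to both $E$ and $E/P$. Their heights differ by at most $\frac12\log p$. So, if $c_2$ is large enough,
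$$\tfrac34(y_1+y_2)\leq y_1'+y_2'\leq\tfrac54(y_1+y_2).$$
The upper bound shows that $P$ is not canonical at the first embedding. Hence $y_1'\leq y_1/4$, and the lower bound gives $y_2'\geq y_1/2$. On the other hand $y_1/N\leq y_2\leq y_1$, so that $\max(y_2/p,\,p/y_2)<y_1/2$. Therefore $P$ is canonical at the second embedding.

In case (a) the same is true of $P'$, which contradicts $P\neq P'$. In case (b), scale $L_1$ so that its chosen vector is $1$. Use $\varphi$ to regard $L_2$ as an overlattice of index $N$ of $L_1$. We have $y_2=y_2'/p\geq y_1/2p>N/y_1$, so the chosen vector of $L_2$ is real by Lemma \ref{short}. The canonical subgroup of $\C/L_2$ is thus the image under $\varphi$ of the canonical subgroup of $\C/L_1$. Since $P^\sigma=\varphi(P)$ and $p\nmid N$, the subgroup $P$ is canonical at the first embedding too. This is again a contradiction.

\smallskip
\emph{Step 3.} By Step 2 and \eqref{height}, the heights of $E$ and $E/P'$ are $O(\sqrt{Np})$. One of these two curves has a cyclic $K$-rational subgroup of order $Npp'$. In case (b), take $\Gamma+P+P'$. In case (a), take the kernel of \eqref{chain} if $p\mid N$, and the kernel of $E/P'\to E\to E/(\Gamma+P)$ if $p\nmid N$. Now (GR) gives $Npp'\ll Np$, so $p'$ is bounded.
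\end{proof}

\begin{proof}[Proof of Theorem \ref{qcurves}]
An abelian subgroup of $\GL_2(\F_p)$ either consists of elements with a repeated eigenvalue, or lies in a non-split Cartan subgroup, or lies in a split one. For large $p$, these cases are excluded by Lemma \ref{equal}, Proposition \ref{nonsplit} and Proposition \ref{split}(a), respectively.
\end{proof}

\section{Uniformity}\label{sec5}
We now return to K3 surfaces. Let $c_0\geq163$ be larger than the constants of Theorem \ref{qcurves} and Proposition \ref{split}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Parts \textup{(1)} and \textup{(2)}.} By Lemma \ref{maximal}, in order to bound $\Br(\Xb)^{G_\Q}$ and $m$ it suffices to bound $\Br(\Xb)^{G_\Q}$ when $\T(X)\cong U\oplus\langle2N\rangle$. Let $E/K$ be the curve of Proposition \ref{dictionary}.

Let $p>c_0$. We claim that $K(E[p])/K$ is not abelian. If $K\neq\Q$, this is Theorem \ref{qcurves}. If $K=\Q$, an abelian image would stabilize the eigenlines of complex conjugation, whereas $E$ has no rational $p$-isogeny by Mazur \cite{Maz2}. By Lemma \ref{brauer}, the group $\Br(\Xb)^{G_\Q}\subset(\Q/\Z)^3$ is therefore killed by $\prod_{p\leq c_0}4p^{k(p)+1}$. This bounds its order.

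The kernel of $\Br(X)/\Br_0(X)\to\Br(\Xb)^{G_\Q}$ embeds into $\mathrm{H}^1(\Q,\Pic(\Xb))$. This group has bounded order, because $\GL_{19}(\Z)$ has finitely many conjugacy classes of finite subgroups.

\smallskip
\emph{Part \textup{(3)}.} We may again assume that $\T(X)\cong U\oplus\langle2N\rangle$. Let $X_1$ be an admissible surface isogenous to $X$, and regard $\T(X_1)$ as a lattice in $V=\T(X)_\Q$. It has level $N$, and it determines $\overline{X}_1$ because the Picard rank is at least $12$.

The isogeny is defined over a number field \cite[\S2.3]{Val}, so the two Galois actions on $V\otimes\Q_\ell$ agree on an open normal subgroup. The image of this subgroup has centralizer $\{\pm1\}$ in the orthogonal group. Hence the two actions agree up to sign, and they have the same stable lattices. By Lemma \ref{maximal} and part (2), $\T(X_1)$ has bounded index in a maximal even lattice of $V$ that is stable under $\rho(G_\Q)$. It suffices to bound the number of these maximal lattices.

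The maximal even lattices form one orbit under $\PGL_2(\A_f)$. We described the local stabilizers in the proof of Proposition \ref{dictionary}. They show that such a lattice is determined by a vertex of the tree of $\PGL_2(\Q_p)$ for each $p\nmid N$, and by an unoriented edge for each $p\mid N$. Let $\mathcal T_p$ be the subtree fixed by $\rho(G_K)$. Its vertices correspond to the cyclic $K$-rational subgroups of $E$ of $p$-power order. It is contained in the ball of radius $k(p)$ around $\Lambda$.

If $K=\Q$, the vertices and edges of a stable lattice lie in the trees $\mathcal T_p$. By Mazur's theorem $\mathcal T_p$ is a point for $p>163$, and we are done.

Let $K\neq\Q$. For $p\mid N$, an element of $G_\Q\smallsetminus G_K$ inverts an edge by Proposition \ref{dictionary}, so no other edge is stable. For $p\nmid N$ the vertex lies in $\mathcal T_p$, so the primes $p\leq c_0$ leave a bounded number of choices. By Proposition \ref{split}(b), there is at most one prime $p>c_0$ not dividing $N$ for which $\mathcal T_p$ is not a point. For this prime, $E$ has a unique $K$-rational subgroup $P$ of order $p$, by Proposition \ref{split}(a). Then $E/P$ is a quadratic $\Q$-curve of level $N$, so it has only one such subgroup too. Hence $\mathcal T_p$ has two vertices, which completes the count.
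\end{proof}

The constant $c_0$, which bounds the primes dividing the order of $\Br(\Xb)^{G_\Q}$, is effective. The constant $C$ is not, because the integers $k(p)$ come from Faltings' finiteness theorems.

\begin{proof}[Proof of Proposition \ref{serre}]
Suppose that Serre's question has a positive answer. By Lemma \ref{maximal}, we may assume that $\T(X)\cong U\oplus\langle2\rangle$. Then $E$ is defined over $\Q$, by Proposition \ref{dictionary}(1). For $p$ larger than an absolute constant, the image of $G_K$ has index at most $2$ in $\GL_2(\F_p)$, and so it is not abelian. Lemma \ref{brauer} now bounds $\Br(\Xb)^{G_\Q}$.

Conversely, let $E/\Q$ be a non-CM curve whose mod $p$ representation is not surjective, with $p>163$. By \cite{Ser,Maz2}, the image lies in the normalizer of a Cartan subgroup. The traceless part of the corresponding Cartan algebra is a line in $\mathfrak{sl}_2(\F_p)$, on which $G_\Q$ acts through a character $\varepsilon$ of order at most $2$. Put $J_E=j(E)/1728$, and let $X/\Q$ be the elliptic K3 surface
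$$y^2=x^3-3t^4x+J_E^{-1}t^5\big(t^2-2(1-J_E)t+1\big).$$
This is a model of Inose's surface, whose Shioda--Inose partner is $E\times E$ \cite{Shi}. We have $\T(X)\cong U\oplus\langle2\rangle$, and $X$ is admissible of level $1$ because $A_X$ has order $2$.

The involution $y\mapsto-y$ acts on $\T(X)$ by $-1$. Twisting $X$ by it, we can multiply $\chi$ by any quadratic character without changing $\rho$. We may thus assume that $\chi=\varepsilon$. Then $\chi\cdot\Ad\rho$ fixes the line above pointwise, and $\Br(\Xb)^{G_\Q}$ has an element of order $p$. A uniform bound in level $1$ therefore bounds $p$.
\end{proof}

\end{document}
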